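\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbb R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rank}{\operatorname{rank}}

\title{Operator Lipschitz functions with respect to $\|\cdot\|_p$, $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
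\subjclass[2020]{47A55, 47B10, 46L52, 41A20}

\begin{document}

\begin{abstract}
Let $0<p<1$. We give necessary and sufficient conditions on a function $f$ for each of the estimates
$$\|f(A)-f(B)\|_p\le C\|A-B\|_p,\qquad \|f(A)-f(B)\|_{p,\infty}\le C\|A-B\|_p$$
to hold for all self-adjoint $\tau$-measurable operators $A$ and $B$. The first is characterized by adaptive rational approximation. This comes from an extension of the Peller--Semmes theorem to an arbitrary pair of measures, which also determines $\|f(A)-f(B)\|_p$, up to constants depending only on $p$, for each individual rank one perturbation. The second is characterized by a variation of order $r=p/(1-p)$, taken over disjoint annuli. As an application, we show that the first estimate forces $f\in\dot B^{1/p}_{r,r}$, which matches the sufficient condition $\dot B^{1/p}_{r,p}$ of McDonald and Sukochev up to the last index.
\end{abstract}

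\maketitle

\section{Introduction}

Let $0<p<\infty$. For a von Neumann algebra $\cM$ with a faithful normal semifinite trace $\tau$, let $S(\cM,\tau)_h$ be the set of self-adjoint $\tau$-measurable operators. A Borel function $f:\bR\to\mathbb C$ is \emph{operator Lipschitz with respect to $\|\cdot\|_p$} if
\begin{equation}\label{strong}
\|f(A)-f(B)\|_p\le C\|A-B\|_p,\qquad A,B\in S(\cM,\tau)_h,
\end{equation}
with one constant $C$ for all $(\cM,\tau)$. It is \emph{of weak type $p$} if, in the same sense,
\begin{equation}\label{weak}
\|f(A)-f(B)\|_{p,\infty}\le C\|A-B\|_p .
\end{equation}
This paper answers the following question.

\begin{question}\label{Q}
Let $0<p<1$. Which functions satisfy \eqref{strong}, and which satisfy \eqref{weak}?
\end{question}

This is the endpoint $\theta=1$ of the problem raised by Huang, Sukochev and Zanin \cite{HSZ} for the inequality $\|f(A)-f(B)\|_p\le C\||A-B|^\theta\|_p$, $0<\theta<1$. They proved that inequality for a large class of functions, following Aleksandrov and Peller \cite{AP} and Ricard \cite{Ricard}. Their proof sums a geometric series over the dyadic scales, and the series diverges at $\theta=1$.

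For $1<p<\infty$, every Lipschitz function satisfies \eqref{strong}, by a theorem of Potapov and Sukochev \cite{PS}. This fails for $p=1$ \cite{Davies}. However, every Lipschitz function is of weak type $1$. Nazarov and Peller \cite{NP} proved this for rank one perturbations, and Caspers, Potapov, Sukochev and Zanin \cite{CPSZ} proved it in general.

From now on,
$$0<p<1,\qquad r=\frac p{1-p}.$$
In this range Peller \cite{Peller87} showed, for functions on the circle, that $B^{1/p}_{\infty,p}$ is sufficient for a Lipschitz estimate in the Schatten class and that $B^{1/p}_{p,p}$ is necessary. On the line, McDonald and Sukochev \cite{MS} proved \eqref{strong} in $B(\mathcal H)$ for Lipschitz functions in $\dot B^{1/p}_{r,p}$, and showed that it fails for all non-constant periodic functions. More recently, McDonald, Sukochev and Zanin \cite{MSZ} showed that \eqref{strong} forces $f$ to be differentiable, with $f'$ vanishing at infinity if $f$ is bounded. We know of no earlier condition that is both necessary and sufficient, for either estimate and for any $p<1$.

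Our starting point is a theorem on a single integral operator. Call a pair $(\mu,\nu)$ of finite Borel measures on $\bR$ \emph{admissible} if they have compact supports and no common atom. Let $T_f:L_2(\nu)\to L_2(\mu)$ be the operator with kernel
$$\fD f(x,y)=\frac{f(x)-f(y)}{x-y},$$
and put $\|T_f\|_p=\infty$ if $\fD f\notin L_2(\mu\times\nu)$. For a Borel set $E$ and an interval $I=[a,b)$, set
$$[f]_{E,I}^2=\iint_{E\times E}|\fD f|^2w_I\,d\mu\,d\nu,\qquad
w_I(x,y)=1+\sum_{e\in\{a,b\}}\Big(\frac{|I|}{|x-e|+|y-e|}\Big)^{1/2}.$$

\begin{definition}
A \emph{scheme} assigns to each vertex $\alpha$ of the infinite rooted binary tree a set $E_\alpha$ (possibly empty), an interval $I_\alpha=[a_\alpha,b_\alpha)$ and a rational function $g_\alpha$ without poles in $E_\alpha$, subject to three rules.
\begin{enumerate}[{\rm (a)}]
\item At the root, $g_\alpha=0$ and $E_\alpha$ is an interval containing both supports.
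\item The sets at the two children of $\alpha$ are $E_\alpha\cap I_\alpha$ and $E_\alpha\setminus I_\alpha$.
\item If $\alpha'$ is a child of $\alpha$, then $g_{\alpha'}-g_\alpha$ has degree at most $100/p$.
\end{enumerate}
Taking the infimum over all schemes, we put
$$\bB_p(f;\mu,\nu)=\inf\Big(\sum_\alpha[f-g_\alpha]_{E_\alpha,I_\alpha}^p\Big)^{1/p}.$$
\end{definition}

The model is the description of $B^{1/p}_{p,p}$ by polynomial approximation on dyadic intervals. Here the partition may adapt to $f$, $\mu$ and $\nu$. The weight $w_I$ prevents a singularity from being hidden at an endpoint of $I$.

\begin{theorem}\label{th:A}
For every admissible pair and every Borel function $f$,
$$C_p^{-1}\bB_p(f;\mu,\nu)\le\|T_f\|_p\le C_p\bB_p(f;\mu,\nu).$$
The same bounds hold for $\|f(A)-f(B)\|_p$ if $f$ is continuous, $A,B\in B(\mathcal H)$ are self-adjoint, $A-B=\langle\cdot,\xi\rangle\xi$, and $\mu,\nu$ are the spectral measures of $\xi$ with respect to $A,B$.
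\end{theorem}

For Lebesgue measure, the Schatten class membership of $T_f$ is described by the theorem of Peller \cite{Peller83} and Semmes \cite{Semmes} on Hankel operators. Bessonov \cite{Bessonov} treated counting measures on arithmetic progressions, and Lacey, Li and Wick \cite{LLW} studied the Hilbert--Schmidt case for $A_2$ weights. Theorem \ref{th:A} requires no regularity of the measures. It leads to the answer to the first half of Question \ref{Q}.

\begin{theorem}\label{th:B}
The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $f$ is operator Lipschitz with respect to $\|\cdot\|_p$.
\item \eqref{strong} holds for Hermitian matrices of all sizes with $\rank(A-B)=1$.
\item $\sup\bB_p(f;\mu,\nu)<\infty$, the supremum being over all admissible pairs of probability measures.
\end{enumerate}
The best constants in {\rm (i)} and {\rm (ii)} are equivalent to the supremum in {\rm (iii)}.
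\end{theorem}

The answer to the second half involves no measures. A \emph{ring} is a set
$$Q=\{x\in\bR:\rho\le|x-c|\le R\},\qquad 0\le3\rho\le R,\quad R>0.$$
In particular, compact intervals are rings. For an integer $d\ge1$, put
$$\omega_d(f;E)=\min_{\deg P\le d}\ \sup_{x\ne y\in E}|\fD(f-P)(x,y)|,\qquad
v_n(f)=\sup\ \min_{1\le i\le n}\omega_d(f;Q_i).$$
Here $P$ is a polynomial, and the last supremum is over all families of $n$ pairwise disjoint rings.

\begin{theorem}\label{th:C}
Fix an integer $d>\frac1p-1$. A function $f$ is of weak type $p$ if and only if it is Lipschitz and $v_n(f)=O(n^{-1/r})$. The best constant in \eqref{weak} is equivalent to $\|f\|_{\Lip}+\sup_nn^{1/r}v_n(f)$. Moreover, for Lipschitz $f$,
\begin{equation}\label{sandwich}
\sum_nn^{-p}v_n(f)^p<\infty\ \Longrightarrow\ \eqref{strong}\ \Longrightarrow\ \sum_nv_n(f)^r<\infty .
\end{equation}
\end{theorem}

For $p>\frac12$ one may take $d=1$. Then $\omega_1(f;Q)$ is, within a factor $2$, the oscillation of the difference quotients of $f$ on $Q$. The two conditions in \eqref{sandwich} say that $(v_n)$ lies in the Lorentz spaces $\ell_{r,p}$ and $\ell_{r,r}$. Hence they decide \eqref{strong} for a given $f$ at every exponent $p<1$ except possibly one, where Theorem \ref{th:B} is needed.

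We do not identify the class in Theorem \ref{th:B} with a classical space, but it lies between two close ones. Let $\psi$ be a Daubechies wavelet, sufficiently smooth in terms of $p$, and let $a_{j,k}=4^j\int f(x)\psi(2^jx-k)\,dx$ for $j,k\in\mathbb Z$.

\begin{corollary}\label{cor:D}
If $f$ satisfies \eqref{strong}, then $(a_{j,k})\in\ell_r$, that is, $f\in\dot B^{1/p}_{r,r}$. If $p<\frac12$, then $f$ is of weak type $p$ if and only if it is Lipschitz and $(a_{j,k})\in\ell_{r,\infty}$.
\end{corollary}

In Section \ref{s:app} we also show that the singularity $|x|(\log\frac1{|x|})^{-a}$ is allowed in \eqref{strong} exactly when $a>\frac1p-1$. The condition of \cite{MS} requires $a>\frac1p$.

Several ingredients have a history. Splitting $T_f$ into diagonal blocks and a part of small rank is the method of \cite{NP}. Rings appear in adaptive approximation in \cite{CDPX}, and randomly placed endpoints in \cite{NTV}. Identity \eqref{disp} is the basic estimate for matrices with displacement structure \cite{BT}. Passing to a sparse family to absorb off-diagonal terms goes back to \cite{Semmes}. The reduction to perturbations by multiples of projections is taken from \cite{Ricard,HSZ}. The main new step is Proposition \ref{key}, which extracts rational approximants to $f$ from the singular values of $T_f$.

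\section{Preliminaries}

Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, depend only on fixed exponents and degrees unless we say otherwise. They never depend on the measures. A \emph{half-open} interval has the form $[a,b)$ with $a<b$.

\subsection{Singular values}
We refer to \cite{FK} for $\tau$-measurable operators. We write $E^X$ for the spectral measure of $X$, and $\|X\|_{p,\infty}^p=\sup_{t>0}t^p\tau(E^{|X|}(t,\infty))$. Let $\|\cdot\|_*$ be either $\|\cdot\|_p$ or $\|\cdot\|_{p,\infty}$. It is lower semicontinuous for convergence in measure \cite[Lemma 3.4]{FK}, and
\begin{equation}\label{ptri}
\Big\|\sum X_i\Big\|_*^p\le C_p\sum\|X_i\|_*^p .
\end{equation}
For $\|\cdot\|_p$ one has $C_p=1$. For $\|\cdot\|_{p,\infty}$, put $a=\sum\|X_i\|^p_{p,\infty}$ and split each $X_i$ at height $t$. The supports of the upper parts have total trace at most $at^{-p}$, and the lower parts have total $L_1$-norm at most $at^{1-p}/(1-p)$. This gives \eqref{ptri}.

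For a compact operator $T$ with singular values $s_1\ge s_2\ge\dots$, put
$$\sigma_m(T)=\min_{\rank R\le m}\|T-R\|_2,\qquad
\Psi(T)=\sum_j\min\{1,s_j^2\}=\min_R\big(\rank R+\|T-R\|_2^2\big).$$
The functional $\Psi$ is additive on direct sums and does not increase under multiplication by contractions. We have $\Psi(T+T')\le2\Psi(T)+2\Psi(T')$ and $\Psi(T)\le\|T\|_q^q$ for $0<q\le2$. Summing two geometric series for each $s_j$ gives
\begin{equation}\label{psisum}
\sum_{k\in\mathbb Z}(\eta^k\lambda)^p\,\Psi\big(T/(\eta^k\lambda)\big)\le C_{p,\eta}\|T\|_p^p,\qquad 0<\eta<1,\ \lambda>0.
\end{equation}

\subsection{Rings}
Write $\delta(Q)=\diam Q$. Every point of a ring $Q$ lies in a closed subinterval of $Q$ of length $\delta(Q)/3$. Comparing lengths, we obtain the following fact.

\begin{lemma}\label{count}
At most $3l/s+2$ disjoint rings of diameter at least $s$ can meet an interval of length $l$.
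\end{lemma}

Let $L,\Lambda\ge4$. A family of rings is \emph{$L$-separated} if any two members satisfy $\dist(Q,Q')\ge L\min\{\delta(Q),\delta(Q')\}$. It is \emph{$L$-distant} if the intervals
$$Q^L=\{x:\dist(x,\conv Q)\le L\delta(Q)\}$$
are disjoint. Bounded sets $E_1,\dots,E_n$ form a \emph{$\Lambda$-chain with centre $c$} if $c$ is not in their closures and $\Lambda|x-c|\le|y-c|$ whenever $x\in E_i$, $y\in E_j$ and $i<j$.

\begin{lemma}\label{geom}
Consider a family of $n$ disjoint rings.
\begin{enumerate}[{\rm (i)}]
\item It has an $L$-separated subfamily with at least $n/(12L)$ members.
\item If its $L$-distant subfamilies have at most $n_1$ members and its $\Lambda$-chains have at most $n_2$ members, then $n\le CLn_1(n_2+1)\log\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). List the rings by decreasing diameter. By Lemma \ref{count}, at most $6L+5$ predecessors of $Q$ lie within distance $L\delta(Q)$ of $Q$. Greedy colouring splits the family into at most $12L$ separated subfamilies.

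(ii). A finite family of closed intervals with no $n_1+1$ disjoint members is pierced by $n_1$ points. So it suffices to count the rings with $c\in Q^L$, for a fixed $c$. Discard the one containing $c$, if any. For the others let $a(Q)$ and $b(Q)$ be the minimum and maximum of $|x-c|$ on $Q$. Then $0<a(Q)\le b(Q)\le(L+1)\delta(Q)$.

Given $Q$, consider the rings $Q'$ with $b(Q')\ge b(Q)$ and $a(Q')<\Lambda b(Q)$. By Lemma \ref{count}, at most $CL$ of them have $b(Q')\ge\Lambda b(Q)$, and at most $CL$ have $b(Q')$ in any given range $[s,2s)$. Greedy colouring in order of decreasing $b$ now gives at most $CL\log\Lambda$ classes, each of which is a $\Lambda$-chain.
\end{proof}

A family $\cG$ of Borel subsets of $\bR$ is \emph{local} if it contains all Borel subsets of its members and contains a neighbourhood of every point. Let $\cJ$ be a finite partition of a half-open interval $\Delta$ into half-open intervals. A Borel set $E\subset\Delta$ is \emph{subordinate} to $\cJ$ if $\diam E\le2|J|$ for every $J\in\cJ$ that meets $E$. A set subordinate to a refinement of $\cJ$ is subordinate to $\cJ$.

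\begin{lemma}\label{part}
Let $\cG$ be local, and suppose that every disjoint family of rings not in $\cG$ has at most $N$ members. Then every half-open interval $\Delta$ has a partition $\cJ$ with $\#\cJ\le28N+2$ such that all sets subordinate to $\cJ$ belong to $\cG$.
\end{lemma}
\begin{proof}
By compactness there is $s>0$ such that $\cG$ contains every Borel set of diameter at most $2s$ that meets $\Delta$. Call a ring \emph{bad} if it meets $\Delta$ and is not in $\cG$. Choose bad rings $Q_1,Q_2,\dots$ successively, each disjoint from its predecessors and with diameter at most twice the infimum of the diameters available. This stops after at most $N$ steps.

Let $Z_0$ consist of seven equally spaced points of each $\conv Q_i$, including the endpoints. A bad ring $Q$ meets some $Q_i$, and for the first such $i$ we have $\delta(Q_i)\le2\delta(Q)$. So $Q$ contains a closed interval of length $\delta(Q_i)/6$ that meets $Q_i$. Hence every bad ring meets $Z_0$.

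Let $Z=(Z_0-s)\cup(Z_0+s)\cup\partial\Delta$, and call the half-open intervals between consecutive points of $Z$ \emph{gaps}. The closure of a gap longer than $2s$ misses $Z_0$. Let $\cJ$ consist of the halves of the gaps in $\Delta$.

Let $E$ be subordinate to $\cJ$, with $\delta=\diam E>2s$. Every gap meeting $E$ has length at least $\delta$, so there are at most two such gaps. If there is one, its closure is a ring that contains $E$ and misses $Z_0$. If there are two, say $[a',a)$ and $[b,b')$ with $a\le b$, then $b-a\le\delta$, and $[a-\delta,a]\cup[b,b+\delta]$ is a ring with the same properties. In both cases $E\in\cG$.
\end{proof}

\section{Integral operators with divided difference kernels}

In this section and the next, $(\mu,\nu)$ is admissible and $E$ is a bounded Borel set. The diagonal of $\bR^2$ is $\mu\times\nu$-null. Let $T_{f,E}$ be the operator with kernel $\chi_{E\times E}\fD f$, and put $[f]_E=\|T_{f,E}\|_2$. If $[f]_E<\infty$ and $\mu(E)\nu(E)>0$, then $f$ is square integrable on $E$ for both measures, by Fubini's theorem.

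If $h$ is rational of degree at most $d$, then $\rank T_{h,E}\le d$. Indeed, if $h=P/Q$, then $Q(x)Q(y)\fD h(x,y)$ is a polynomial of degree less than $d$ in each variable. We shall often use the identity
\begin{equation}\label{disp}
\Big(1-\Big(\frac{x-c}{y-c}\Big)^M\Big)\fD f(x,y)=(f(y)-f(x))\sum_{s=0}^{M-1}\frac{(x-c)^s}{(y-c)^{s+1}},
\end{equation}
and its version with $x$ and $y$ interchanged.

\begin{lemma}\label{cross}
For $0<q\le1$ we have $\|T_{f,E}-T_{f,E\cap I}-T_{f,E\setminus I}\|_q\le C_q[f]_{E,I}$.
\end{lemma}
\begin{proof}
Let $S$ be the block of $T_{f,E}$ on a rectangle $J\times F$, where $J$ is an interval and $\dist(J,F)\ge|J|$. Taking $c$ to be the centre of $J$ in \eqref{disp}, we get $\sigma_{2M}(S)\le3^{-M}\|S\|_2$ for all $M$. Hence $\|S\|_q\le C_q\|S\|_2$.

Let $I=[a,b)$, $u=b-x$ and $v=y-b$. The set $I\times[b,\infty)$ is the disjoint union of the rectangle $\{0<u\le|I|<v\}$ and the rectangles
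$$\{h/2<u\le h,\ 0\le v\le h\},\qquad\{0<u\le h/2<v\le h\},$$
where $h=2^{-j}|I|$ and $j\ge0$. All are of the above kind. On those of index $j$ we have $w_I\ge2^{(j-1)/2}$, so their blocks have Hilbert--Schmidt norm at most $2^{(1-j)/4}[f]_{E,I}$. Now sum the $q$-th powers. The set $I\times(-\infty,a)$ and the two transposed sets are treated in the same way.
\end{proof}

\begin{proposition}\label{upper}
We have $\|T_f\|_p\le C_p\bB_p(f;\mu,\nu)$.
\end{proposition}
\begin{proof}
Take a scheme for which the numbers $c_\alpha=[f-g_\alpha]_{E_\alpha,I_\alpha}$ are $p$-summable, and put $T_\alpha=T_{f-g_\alpha,E_\alpha}$. Let $\alpha',\alpha''$ be the children of $\alpha$. The operator $T_{g_{\alpha'}-g_\alpha,E_{\alpha'}}$ has rank at most $100/p$ and Hilbert--Schmidt norm at most $c_\alpha+c_{\alpha'}$, and likewise for $\alpha''$. By Lemma \ref{cross},
$$\|T_\alpha-T_{\alpha'}-T_{\alpha''}\|_p^p\lesssim c_\alpha^p+c_{\alpha'}^p+c_{\alpha''}^p .$$
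These differences add up to $T_f$, because the sum of the $T_\alpha$ over the $k$-th generation tends to $0$ in $\|\cdot\|_2$.
\end{proof}

An \emph{$f$-cut} replaces a set $F$ by $F\cap I$ and $F\setminus I$, where $I$ is a half-open interval with $[f]_{F,I}\le4[f]_F$. The non-empty sets that remain after a finite succession of cuts are called \emph{pieces}.

\begin{lemma}\label{cut}
Let $[f]_E\le\lambda<\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $E\subset\Delta$ meets $n$ members of a partition $\cJ$ of $\Delta$, then $n$ successive $f$-cuts divide $E$ into at most $n$ pieces, all subordinate to $\cJ$.
\item Let $n\ge1$ successive $f$-cuts divide $E$ into pieces $F$. Let $h_F$ be rational of degree at most $d$, with $[f-h_F]_F\le\lambda$. Then
$$\Big\|T_{f,E}-\sum_FT_{f-h_F,F}\Big\|_q^q\le C_{q,d}\,n\lambda^q,\qquad0<q\le1.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Given $J\in\cJ$, form $I\supset J$ by moving each endpoint outwards by a distance uniformly distributed in $[0,|J|/2]$. For all $x,y$, the mean of $w_I(x,y)$ is at most
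$$1+\frac4{|J|}\int_{-|J|/4}^{|J|/4}\Big(\frac{2|J|}{|s|}\Big)^{1/2}ds=1+8\sqrt2<16.$$
So, for any $F\subset E$, some such $I$ gives an $f$-cut of $F$.

Let $J_1,\dots,J_n$ be the members meeting $E$, in order of increasing length. At step $i$ cut $E\setminus(I_1\cup\dots\cup I_{i-1})$ by such an interval $I_i\supset J_i$. Nothing is left after step $n$. The piece cut off at step $i$ has diameter at most $2|J_i|$ and misses $J_1,\dots,J_{i-1}$, so it is subordinate to $\cJ$.

(ii). Apply Lemma \ref{cross} to each cut. There remain at most $n+1$ operators $T_{h_F,F}$, each of rank at most $d$ and Hilbert--Schmidt norm at most $2\lambda$.
\end{proof}

For finite-dimensional spaces $U\subset L_2(E,\mu)$ and $V\subset L_2(E,\nu)$, let $\beta(f;E;U,V)$ be the distance in $L_2(E\times E,\mu\times\nu)$ from $\fD f$ to $U\otimes L_2+L_2\otimes V$.

\begin{lemma}\label{diag}
Let $[f]_E\le\Lambda\eps$, let $E_1,\dots,E_n\subset E$ be disjoint, and let $U_i\subset L_2(E_i,\mu)$ and $V_i\subset L_2(E_i,\nu)$ be finite-dimensional. Suppose that for all $i\ne j$ there is a function $z$ on $E_i\times E_j$ with
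$$|z|\le1/\Lambda,\qquad(1-z)\fD f\in U_i\otimes L_2+L_2\otimes V_j .$$
Then $\beta(f;E_i;U_i,V_i)>\eps$ for at most $2\Psi(T_{f,E}/\eps)+2$ indices $i$.
\end{lemma}
\begin{proof}
Project $\fD f$ onto $\bigoplus(L_2(E_i,\mu)\ominus U_i)$ in $x$ and onto $\bigoplus(L_2(E_j,\nu)\ominus V_j)$ in $y$. The resulting operator $S$ has $\Psi(S/\eps)\le\Psi(T_{f,E}/\eps)$. Its off-diagonal blocks are projections of the kernels $z\fD f$, so their sum has Hilbert--Schmidt norm at most $\eps$. Thus the diagonal part $D$ satisfies $\Psi(D/\eps)\le2\Psi(T_{f,E}/\eps)+2$. Each diagonal block of Hilbert--Schmidt norm greater than $\eps$ contributes at least $1$ to $\Psi(D/\eps)$.
\end{proof}

\section{Singular values and rational approximation}

In this section we prove the converse of Proposition \ref{upper}. Lemma \ref{diag} provides sets on which $\beta$ is small. To turn this into an approximation of $f$, we lower the dimensions of $U$ and $V$ one at a time, by interpolation at a well-chosen point.

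\begin{lemma}\label{node}
Let $[f]_E\le\Lambda\eps$, $\beta(f;E;U,V)\le\eps$ and $1\in U$, where $U$ consists of continuous functions. Let $H,W\subset E$, $\mu(H)>0$ and $\kappa=(2\mu(W)/\mu(H))^{1/2}$. There is $x_0\in H$, not an atom of $\nu$, such that in $L_2(W\times W,\mu\times\nu)$:
\begin{enumerate}[{\rm (i)}]
\item the kernel $\fD f(x_0,y)$ has norm at most $\kappa\Lambda\eps$;
\item the kernel $\fD f(x,y)-\fD f(x_0,y)$ is within $(1+\kappa)\eps$ of $U_0\otimes L_2+L_2\otimes V$, where $U_0=\{u\in U:u(x_0)=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\fD f=R+S$ with $R\in U\otimes L_2+L_2\otimes V$ and $\|S\|_2\le\eps$. The atoms of $\nu$ form a $\mu$-null set. By averaging over $H$ we find $x_0$ outside this set with
$$\int_E\big(|S(x_0,y)|^2+\Lambda^{-2}|\fD f(x_0,y)|^2\big)\,d\nu(y)\le2\eps^2/\mu(H).$$
Both assertions follow, since $R(x,y)-R(x_0,y)\in U_0\otimes L_2+L_2\otimes V$.
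\end{proof}

The kernel in (ii) is again a divided difference. With $f_1(x)=\fD f(x_0,x)$ we have
$$\fD f(x,y)-\fD f(x_0,y)=(x-x_0)\fD f_1(x,y).$$
Let primes refer to the admissible pair $(|x-x_0|^2\mu,\nu)$, and put $U_1=U_0/(x-x_0)$. Then Lemma \ref{node} gives
\begin{equation}\label{down}
[f_1]'_W\le(1+\kappa)\Lambda\eps,\qquad\beta'(f_1;W;U_1,V)\le(1+\kappa)\eps .
\end{equation}
The next lemma leads back from $f_1$ to $f$.

\begin{lemma}\label{lift}
Let $\dist(x_0,F)\ge\diam F$ and let $g$ be a Borel function on $F$. There is $t\in\mathbb C$ such that $h=(x-x_0)(g+t)$ satisfies $[f-h]_F\le2[f_1-g]'_F$.
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite and that $\mu(F)\nu(F)>0$. Choose $t$ so that $u=f_1-g-t$ has $\int_Fu\,d\mu=0$. Since $f-h=f(x_0)+(x-x_0)u$, we have $\fD(f-h)(x,y)=(x-x_0)\fD u(x,y)+u(y)$. Finally, integrating over $F\times F$,
$$\iint|u(y)|^2\le\iint|u(x)-u(y)|^2\le\iint|x-x_0|^2|\fD u(x,y)|^2 .\qedhere$$
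\end{proof}

Let $\mathcal P_k$ be the space of polynomials of degree less than $k$, with $\mathcal P_0=\{0\}$.

\begin{lemma}\label{poly}
Let $[f]_E<\infty$, $\beta(f;E;\mathcal P_{k_1},\mathcal P_{k_2})\le\eps$ and $k=k_1+k_2$. There is a set $X$ of at most $k$ points such that, whenever $F\subset E$ and $\dist(X,F)\ge\diam F$, some polynomial $h$ of degree at most $k$ satisfies $[f-h]_F\le6^k\eps$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ take $h=0$. Otherwise we may assume $k_1\ge1$, by symmetry. Apply Lemma \ref{node} with $H=W=E$ and a large $\Lambda$. By \eqref{down}, $\beta'(f_1;E;\mathcal P_{k_1-1},\mathcal P_{k_2})\le3\eps$. Add $x_0$ to the set $X$ obtained for $f_1$, and apply Lemma \ref{lift}.
\end{proof}

Lemma \ref{poly} says nothing about rings that accumulate at a point of $X$. For those, poles are needed.

\begin{lemma}\label{chain}
Let $\Lambda\ge4$, $b=\lceil2\log_2\Lambda\rceil+1$, $[f]_E\le\Lambda\eps$ and $\sigma_m(T_{f,E})\le\eps$. Every $\Lambda$-chain of $(2m+5)b^4$ subsets of $E$ has a member $F$ such that $[f-h]_F\le6^4\eps$ for some rational $h$ of degree at most $8$ without poles in $F$.
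\end{lemma}
\begin{proof}
Assume that the centre is $0$. Group the chain into $2m+5$ consecutive blocks of $b^4$ sets. If $x$ lies in an earlier block than $y$, then $|x/y|\le1/\Lambda$ and
$$(1-x/y)\fD f(x,y)=f(y)/y-f(x)/y .$$
This and the transposed identity allow us to apply Lemma \ref{diag} with $U_i=V_i=\operatorname{span}\{1,1/x\}$. As $\Psi(T_{f,E}/\eps)\le m+1$, the union of some block has $\beta\le\eps$. It remains to prove the case $k=4$ of the following claim.

\smallskip
\emph{Let $U$ and $V$ be spanned by subsets of $\{1,1/x\}$, with $k$ elements in total. Let $W$ be the union of a $\Lambda$-chain of $b^k$ sets with centre $0$. If $[f]_W\le\Lambda\eps$ and $\beta(f;W;U,V)\le\eps$, then $[f-h]_F\le6^k\eps$ for some member $F$ of the chain and some $h\in\operatorname{span}\{x^s:|s|\le k\}$.}
\smallskip

We prove this for all admissible pairs by induction on $k$. The case $k=0$ is trivial. For $k\ge1$ we may assume $U\ne\{0\}$, by symmetry. We may also assume $1\in U$. Indeed, replace $f(x)$ by $f(1/x)$, and replace $\mu,\nu$ on $W$ by the images of $x^{-2}\mu$ and $x^{-2}\nu$ under $x\mapsto1/x$. The kernel is multiplied by $-xy$. So this change preserves all norms, reverses the chain, and interchanges $1$ and $1/x$.

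Let $W_1,\dots,W_b$ be the unions of consecutive blocks of $b^{k-1}$ sets. We may assume that each has positive $\mu$-measure, since otherwise $h=0$ works.

\emph{Case 1: $\mu(W_j)\le2\mu(W_{j+1})$ for some $j$.} Apply Lemma \ref{node} to the sets $H=W_{j+1}$ and $W_j$, so that $\kappa\le2$. The space $U_1$ is $\{0\}$ if $U=\operatorname{span}\{1\}$, and is $\operatorname{span}\{1/x\}$ otherwise. By \eqref{down}, the induction hypothesis applies to $f_1$ on $W_j$, with $3\eps$ in place of $\eps$. It gives a member $F\subset W_j$ and a function $g$ with $[f_1-g]'_F\le3\cdot6^{k-1}\eps$. Since $|x|\le|x_0|/4$ on $F$, Lemma \ref{lift} completes this case.

\emph{Case 2: $\mu(W_{j+1})<\mu(W_j)/2$ for all $j$.} Then $\mu(W_b)\le\Lambda^{-2}\mu(W_1)$. Apply Lemma \ref{node} to the sets $H=W_1$ and $W_b$, so that $\kappa\le\sqrt2/\Lambda$. Adding (i) and (ii), we get $\beta(f;W_b;U_0,V)\le4\eps$. If $U_0=\{0\}$, the induction hypothesis applies on $W_b$. Otherwise $U_0$ is spanned by $1-x_0/x$. As $|x_0/x|\le1/\Lambda$ on $W_b$, the projections of $L_2(W_b,\mu)$ onto $U_0$ and onto the constants differ in norm by at most $1/\Lambda$. Hence $\beta(f;W_b;\operatorname{span}\{1\},V)\le5\eps$, and the induction hypothesis applies again.
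\end{proof}

The point of the next proposition is that the error drops by the factor $\Lambda^{1/2}$, while the number of cuts involves only an arbitrarily small power of $\Lambda$.

\begin{proposition}\label{key}
Let $M\ge4$ be an integer, and let $\Lambda$ be sufficiently large in terms of $M$. Let $E\ne\emptyset$ and $[f]_E\le\Lambda\eps$. For some
$$1\le n\le\Lambda^{4/M}\big(1+\Psi(T_{f,E}/\eps)\big),$$
there are $n$ successive $f$-cuts dividing $E$ into at most $n$ pieces, such that each piece $F$ admits a rational $h$ of degree at most $2M$, without poles in $F$, with $[f-h]_F\le\Lambda^{1/2}\eps$.
\end{proposition}
\begin{proof}
Put $L=\Lambda^{1/M}$, and assume that $L\ge4$ and $\Lambda^{1/2}\ge6^{2M}$. Let $\cR$ be the family of sets $F\subset E$ that admit such an $h$. We cut in three stages. At each stage we specify a family $\cG$, bound the number of disjoint rings outside $\cG$, and apply Lemmas \ref{part} and \ref{cut}(i). Each family is local, because every point has a neighbourhood $S$ with $[f]_{S\cap E}\le\eps$.

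\emph{Stage 1.} Let $\cG=\{S:\sigma_{4M}(T_{f,S\cap E})\le\eps\}$. Consider $L$-separated rings $Q_i\notin\cG$. Put $E_i=Q_i\cap E$, and let $U_i$ and $V_i$ be spanned by $x^s$ and $x^sf(x)$, $0\le s<M$. Then
$$\beta(f;E_i;U_i,V_i)\ge\sigma_{4M}(T_{f,E_i})>\eps .$$
The hypothesis of Lemma \ref{diag} follows from \eqref{disp}, with $c$ in the smaller of the two rings. By Lemma \ref{geom}(i), at most $24L(1+\Psi(T_{f,E}/\eps))$ disjoint rings lie outside $\cG$. So $CL(1+\Psi(T_{f,E}/\eps))$ cuts produce pieces $F$ with $\sigma_{4M}(T_{f,F})\le\eps$.

This inequality passes to subsets of $F$. By Lemma \ref{chain}, a $\Lambda$-chain of subsets of $F$ outside $\cR$ has at most $C_M(\log\Lambda)^4$ members. This bounds the chains in the next two stages.

\emph{Stage 2.} For a piece $F$ from Stage 1, let $\cG$ consist of the sets $S$ such that $S\cap F\in\cR$ or $\beta(f;S\cap F;\mathcal P_M,\mathcal P_M)\le\eps$. Consider $L$-distant rings $Q_i\notin\cG$, with centres $c_i$. On $Q_i\times Q_j$, $i\ne j$, the function $z=((y-c_j)-(x-c_i))/(c_i-c_j)$ satisfies $|z|\le1/L$ and
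$$(1-z^M)\fD f(x,y)=\frac{f(x)-f(y)}{c_i-c_j}\sum_{s<M}z^s\in\mathcal P_M\otimes L_2+L_2\otimes\mathcal P_M .$$
By Lemma \ref{diag} there are at most $8M+4$ such rings. By Lemma \ref{geom}(ii), $C_ML(\log\Lambda)^5$ cuts divide $F$ into pieces in $\cG$.

\emph{Stage 3.} Let $F\notin\cR$ be a piece from Stage 2, and let $\cG=\{S:S\cap F\in\cR\}$. Lemma \ref{poly} applies to $F$. It gives a set $X$ of at most $2M$ points such that $Q\in\cG$ whenever $Q^L\cap X=\emptyset$. So an $L$-distant family outside $\cG$ has at most $2M$ members. By Lemma \ref{geom}(ii), $C_ML(\log\Lambda)^5$ cuts divide $F$ into pieces in $\cR$.

Altogether we used at most $C_ML^3(\log\Lambda)^{10}(1+\Psi(T_{f,E}/\eps))$ cuts. For large $\Lambda$ we have $C_M(\log\Lambda)^{10}\le L$.
\end{proof}

\begin{theorem}\label{lower}
We have $\bB_p(f;\mu,\nu)\le C_p\|T_f\|_p$.
\end{theorem}
\begin{proof}
Assume that $0<\|T_f\|_p<\infty$. Put $q=p/5$ and $M=\lceil40/p\rceil$, so that $2M\le100/p$ and $8/M\le q$. Let $\eta>0$ be small, and put $\Lambda=\eta^{-2}$ and $\lambda_k=\eta^k\|T_f\|_2$.

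We construct partitions $\mathcal E_k$ and rational functions $g_E$ with $[f-g_E]_E\le\lambda_k$ for $E\in\mathcal E_k$. Start with one half-open interval containing both supports, and with $g=0$. Given $\mathcal E_k$, apply Proposition \ref{key} to $f-g_E$ on each $E\in\mathcal E_k$, with $\eps=\lambda_{k+2}$. The pieces $F$ form $\mathcal E_{k+1}$, and we put $g_F=g_E+h$. Let $n_{k+1}$ be the total number of cuts in this step, and let $n_0=1$. Then $\#\mathcal E_k\le n_k$.

The cuts define a scheme, in which the function $g_E$ is kept until a member of $\mathcal E_{k+1}$ is reached. Empty sets contribute nothing, so
\begin{equation}\label{cost}
\bB_p(f;\mu,\nu)^p\le\sum_{k\ge0}n_{k+1}(4\lambda_k)^p .
\end{equation}

Put $T_k=\bigoplus_{E\in\mathcal E_k}T_{f-g_E,E}$. Proposition \ref{key} and Lemma \ref{cut}(ii) give
$$n_{k+1}\le\eta^{-q}\big(n_k+\Psi(T_k/\lambda_{k+2})\big),\qquad
\|T_f-T_k\|_q^q\le C\sum_{i=1}^kn_i\lambda_{i-1}^q,$$
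where $C$ does not depend on $\eta$. Hence
$$n_{k+1}\le2\eta^{-q}\Psi(T_f/\lambda_{k+2})+C\sum_{l=1}^{k+1}\eta^{-q(l+3)}n_{k+1-l}.$$
Put $a_k=n_k\lambda_k^p$. Since $pl-q(l+3)\ge ql$ for $l\ge1$, we obtain
$$a_{k+1}\le2\eta^{-q}\lambda_{k+1}^p\Psi(T_f/\lambda_{k+2})+C\sum_{l=1}^{k+1}\eta^{ql}a_{k+1-l}.$$
Fix $\eta=\eta(p)$ so small that Proposition \ref{key} applies and $C\sum_{l\ge1}\eta^{ql}\le\frac12$. Sum over $k<K$, absorb the last term, and let $K\to\infty$. By \eqref{psisum} and $a_0\le\|T_f\|_p^p$, we get $\sum a_k\le C_p\|T_f\|_p^p$. Now apply \eqref{cost}.
\end{proof}

\section{Estimates uniform in the measures}\label{s:unif}

A pair of probability measures with finite disjoint supports is called \emph{discrete}. Let $K_p$ and $K_{p,\infty}$ be the suprema of $\|T_f\|_p$ and $\|T_f\|_{p,\infty}$ over all discrete pairs. Point masses show that both are at least $\ell:=\|f\|_{\Lip}$.

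Throughout this section we assume $0<\ell<\infty$, and we fix $d>1/r$ and $\theta\in(1/d,r)$. Write $\omega_m(E)=\omega_m(f;E)$. Let $N_m(t)$ be the supremum of the cardinalities of disjoint families of rings with $\omega_m(Q)>t$. Thus $v_n(f)>t$ if and only if $N_d(t)\ge n$.

\begin{lemma}\label{local}
If $t\ge0$ and $N_m(t)<\infty$, then the family $\{E:\omega_m(E)\le t\}$ is local.
\end{lemma}
\begin{proof}
Suppose that $\omega_m(\{\rho\le|x-c|\le R\})\le t$ for all small $\rho>0$. The optimal polynomials, normalized to vanish at $c$, converge along a sequence $\rho\to0$. By continuity of $f$, the limit shows that $\omega_m([c-R,c+R])\le t$. So if no neighbourhood of $c$ belonged to the family, there would be infinitely many disjoint rings centred at $c$ with $\omega_m>t$.
\end{proof}

\begin{lemma}\label{witness}
For every ring $Q$ and every $m\ge1$ there are real measures $\phi,\phi'$ of total variation $1$, with finite disjoint supports in $Q$, which annihilate $\mathcal P_m$ and satisfy
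$$\Big|\iint\fD f\,d\phi\,d\phi'\Big|\ge c_m\omega_{2m}(Q).$$
\end{lemma}
\begin{proof}
By rescaling, assume that $[\frac13,1]\subset Q\subset[-1,1]$. Let $\eps$ be the supremum of the left-hand side. Fix a grid of $2m+2$ equally spaced points in $[\frac13,1]$, with spacing $h$. Let $x\ne y$ lie in $Q$, and let $Z$ consist of $2m$ grid points at distance at least $h/2$ from both $x$ and $y$. Split $Z$ into halves $X,Y$. The divided differences with nodes $\{x\}\cup X$ and $\{y\}\cup Y$ are measures of variation at most $C$ that annihilate $\mathcal P_m$. Applying them to $\fD f$ gives the divided difference $f[x,y,Z]$. Hence, with $\pi(s)=\prod_{z\in Z}(s-z)$,
\begin{equation}\label{dd}
|f[x,y,Z]|=\Big|\fD(f/\pi)(x,y)+\sum_{z\in Z}\frac{f(z)}{\pi'(z)(z-x)(z-y)}\Big|\le C\eps .
\end{equation}

Subtract from $f$ a polynomial of degree at most $2m$, so that $f$ vanishes at $2m+1$ grid points. This does not affect \eqref{dd}. Taking $x,y$ in the grid, we get $|f|\le C\eps$ on the grid. Every $x\in Q$ is at distance at least $h/2$ from $2m+1$ grid points. Taking these as $y$ and $Z$, we get $|f|\le C\eps$ on $Q$. Finally, a suitable $Z$ exists for all $x\ne y$ in $Q$. So $|\fD(f/\pi)(x,y)|\le C\eps$, and the product rule gives $|\fD f(x,y)|\le C\eps$.
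\end{proof}

Put $D=6d$. Let $N^*(t)=N_D(t)+1$ for $t<\ell$, let $N^*(t)=0$ for $t\ge\ell$, and put
$$S_{k_0}(t)=\sum_{k\ge k_0}2^{\theta k}N^*(2^kt).$$
Fix $t>0$ and $k_0\ge0$ with $S_{k_0}(t)<\infty$, and fix a half-open interval $\Delta$. By a \emph{level} we mean an integer $k\ge k_0$ with $2^kt<\ell$. Apply Lemmas \ref{part} and \ref{local} at each level, and take common refinements. We obtain partitions $\cJ_k$ of $\Delta$, with $\cJ_k$ refining $\cJ_{k+1}$, such that
\begin{equation}\label{Jk}
\sum_k2^{\theta k}\#\cJ_k\le CS_{k_0}(t),\qquad\omega_D(E)\le2^kt\ \text{ if $E$ is subordinate to }\cJ_k .
\end{equation}

\begin{lemma}\label{marchaud}
Let $E\subset\Delta$ and $k\ge k_0$. Suppose that for each level $l\ge k$, every $J\in\cJ_l$ meeting $E$ has $|J|\ge2^{\theta(l-k)}\diam E$. Then $\omega_d(E)\le C2^kt$.
\end{lemma}
\begin{proof}
We may assume that $k$ is a level and $\diam E>0$. Fix $x_0\in E$. For the levels $l\ge k$ choose increasing intervals $I_l\ni x_0$ of length $2^{\theta(l-k)}\diam E$, each inside a member of $\cJ_l$. The set $E\cup I_l$ is subordinate to $\cJ_l$. So there is a polynomial $P_l$ of degree at most $D$ with $|\fD(f-P_l)|\le2^lt$ on this set. For the first $l$ with $2^lt\ge\ell$, put $P_l=0$.

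We have $|(P_l-P_{l+1})'|\le3\cdot2^lt$ on $I_l$. Hence $P_l-P_{l+1}$ differs from its Taylor polynomial of degree $d$ at $x_0$ by a function whose Lipschitz constant on $\conv E$ is at most $C2^lt\,2^{-\theta d(l-k)}$. Write $f=(f-P_k)+\sum_l(P_l-P_{l+1})$ and use $\theta d>1$.
\end{proof}

Let $\gamma_j=\sup2^js_{2^j}(T_f)$ for $j\ge0$, the supremum being over discrete pairs. Put $\Gamma(t)=\sum_{j:\,\gamma_j\ge t}2^j$.

\begin{proposition}\label{recur}
For $t>0$ and $k_0\ge0$,
$$N_d(Ct)\le CS_0(t),\qquad N_D(t)\le CS_{k_0}(t)+C4^{k_0}\Gamma(ct),$$
where $C$ and $c$ do not depend on $k_0$.
\end{proposition}
\begin{proof}
Assume that $S_{k_0}(t)<\infty$. Take a finite disjoint family of rings and an interval $\Delta$ containing them. Call a ring $Q$ \emph{regular} if, for each level $k$, every $J\in\cJ_k$ with $\dist(Q,J)\le|J|$ has $|J|\ge3\cdot2^{\theta k}\delta(Q)$. By Lemma \ref{count} and \eqref{Jk}, at most $CS_{k_0}(t)$ members of the family are not regular. By Lemma \ref{marchaud}, a regular ring has
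\begin{equation}\label{one}
\omega_d(Q)\le C2^{k_0}t .
\end{equation}
Taking $k_0=0$, we get the first inequality.

For the second, let $Q_1,\dots,Q_n$ be $L$-separated regular rings with $\omega_D(Q_i)>t$. Here $L=C_04^{k_0}$, and $C_0$ is chosen below. By Lemma \ref{geom}(i) it suffices to show that $n\le4\Gamma(ct)$. Take $\phi_i,\phi_i'$ from Lemma \ref{witness} with $m=3d$, and put $G_{ij}=\iint\fD f\,d\phi_i\,d\phi'_j$. Then $|G_{ii}|\ge c_{3d}\,t$.

Let $i\ne j$, $\delta(Q_j)\le\delta(Q_i)$ and $R=\dist(Q_i,Q_j)/\delta(Q_j)\ge L$. Let $k\ge k_0$ be the least integer with $2^{\theta k}\ge R$. Then $2^k\le2^{k_0+1}R^d$ and $\diam(Q_i\cup Q_j)\le3\cdot2^{\theta k}\delta(Q_i)$. If $l\ge k$ and $J\in\cJ_l$ meets $Q_j$, then regularity of $Q_j$ gives
$$|J|\ge(R+1)\delta(Q_j)\ge\dist(Q_i,J).$$
By regularity of $Q_i$, every $J\in\cJ_l$ meeting $Q_i\cup Q_j$ therefore has $|J|\ge3\cdot2^{\theta l}\delta(Q_i)$. Lemma \ref{marchaud} yields a polynomial $P$ of degree at most $d$ such that $g=f-P$ satisfies $|\fD g|\le C2^{k_0}tR^d$ on $Q_i\cup Q_j$.

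We may replace $f$ by $g$ in $G_{ij}$. Fix $y_0\in Q_j$. By \eqref{disp},
$$\fD g(x,y)=\Big(\frac{y-y_0}{x-y_0}\Big)^{2d}\fD g(x,y)+(g(x)-g(y))\sum_{s<2d}\frac{(y-y_0)^s}{(x-y_0)^{s+1}} .$$
On $Q_i\times Q_j$ the first term is at most $C2^{k_0}tR^{-d}$. The measure $\phi'_j$ annihilates the terms containing $g(x)$. It also allows us to change $g(y)$ by any polynomial of degree at most $d$. By \eqref{one}, we can thus arrange that $|g(y)|\le C2^{k_0}t\,\delta(Q_j)$ on $Q_j$. Therefore $|G_{ij}|\le C2^{k_0}t/R$, and the same holds for $G_{ji}$.

For fixed $j$, Lemma \ref{count} shows that at most $Cs$ such indices $i$ have $R\le s$. So the off-diagonal part of $G$ has Hilbert--Schmidt norm at most $C2^{k_0}t\sqrt{n/L}=Ct\sqrt{n/C_0}$. For large $C_0$, its singular values of index greater than $n/2$ are at most $c_{3d}t/2$. By Weyl's inequality, $s_{\lceil n/2\rceil}(G)\ge c_{3d}t/2$.

Let $\mu=\frac1n\sum|\phi_i|$ and $\nu=\frac1n\sum|\phi_i'|$. The systems $n^{-1/2}d\phi_i/d\mu$ and $n^{-1/2}d\phi'_j/d\nu$ are orthonormal, and the compression of $T_f$ to them is $G/n$. Choose $j$ with $n/4<2^j\le\lceil n/2\rceil$. Then $\gamma_j\ge c_{3d}t/8$, and so $n\le4\Gamma(ct)$.
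\end{proof}

\begin{theorem}\label{unif}
With $v_n=v_n(f)$, we have $K_{p,\infty}\asymp\ell+\sup_nn^{1/r}v_n$ and
$$\Big(\sum v_n^r\Big)^{1/r}\lesssim K_p\lesssim\ell+\Big(\sum n^{-p}v_n^p\Big)^{1/p}.$$
\end{theorem}
\begin{proof}
\emph{Lower bounds.} Put $b_j=2^j\gamma_j^r$. Clearly $\sup b_j\le K_{p,\infty}^r$. We claim that $\sum b_j\lesssim K_p^r$. For $j\le J$ take discrete pairs $(\mu_j,\nu_j)$ that attain $\gamma_j$ within a factor $3$. Moving the atoms slightly, we may assume that no $\mu_i$ shares an atom with any $\nu_j$. Put $\lambda_j=b_j/\sum_{i\le J}b_i$. For the pair $(\sum\lambda_j\mu_j,\sum\lambda_j\nu_j)$ we have $s_{2^j}(T_f)\ge\lambda_j2^{-j}\gamma_j/3$. Hence
$$K_p^p\gtrsim\sum_{j\le J}2^j(\lambda_j2^{-j}\gamma_j)^p=\sum_{j\le J}\lambda_j^pb_j^{1-p}=\Big(\sum_{j\le J}b_j\Big)^{p/r},$$
which proves the claim.

Put $t_i=2^{-i}\ell$ and $x_i=t_i^rN^*(t_i)$, so that $x_i=0$ for $i\le0$. Proposition \ref{recur} gives
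$$x_i\le C\sum_{k\ge k_0}2^{(\theta-r)k}x_{i-k}+t_i^r\big(1+C4^{k_0}\Gamma(ct_i)\big),\qquad i\ge1.$$
Fix $k_0\ge1$ with $C\sum_{k\ge k_0}2^{(\theta-r)k}\le\frac12$. By induction every $x_i$ is finite. In both $\ell_1$ and $\ell_\infty$, the norm of $(t_i^r\Gamma(ct_i))_i$ is at most a constant times that of $(b_j)$. Absorbing the first term on finite ranges of $i$, we get $\sup x_i\lesssim K^r_{p,\infty}$ and $\sum x_i\lesssim K_p^r$. As $t_i^rS_0(t_i)=\sum_{k\ge0}2^{(\theta-r)k}x_{i-k}$, it follows that
\begin{equation}\label{S0}
\sup_{i\in\mathbb Z}t_i^rS_0(t_i)\lesssim K_{p,\infty}^r,\qquad\sum_{i\in\mathbb Z}t_i^rS_0(t_i)\lesssim K_p^r .
\end{equation}
Together with $N_d(Ct)\le CS_0(t)$, this gives both lower bounds.

\emph{Upper bounds.} Fix a discrete pair supported in a half-open interval $\Delta$. Put $u_0=\ell$ and $u_k=v_{4^k}$ for $k\ge1$. The family
$$\cG_k=\{E:\omega_d(E)\le u_k,\ \mu(E)\nu(E)\le16^{-k}\}$$
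is local. For disjoint sets $\sum(\mu(Q_i)\nu(Q_i))^{1/2}\le1$, so at most $2\cdot4^k$ disjoint rings lie outside $\cG_k$. Let $\cJ^k$ be the partition given by Lemma \ref{part}.

Start with $\mathcal E_0=\{\Delta\}$ and $P_\Delta=0$. Form $\mathcal E_k$ by applying Lemma \ref{cut}(i), with the partition $\cJ^k$, to $f-P_E$ on each $E\in\mathcal E_{k-1}$. Each $F\in\mathcal E_k$ lies in $\cG_k$. So it has a polynomial $P_F$ of degree at most $d$ with $[f-P_F]_F\le4^{-k}u_k$.

The endpoints of the cuts made in the first $k$ steps divide $\Delta$ into some number $e_k$ of intervals. Step $k$ uses at most $e_{k-1}+\#\cJ^k$ cuts. Hence $e_k\le3e_{k-1}+C4^k$, so $e_k\lesssim4^k$ and step $k$ uses at most $C4^k$ cuts. By Lemma \ref{cut}(ii), the operators $T_k=\sum_{E\in\mathcal E_k}T_{f-P_E,E}$ satisfy
$$\|T_k-T_{k+1}\|_q^q\lesssim4^k(4^{-k}u_k)^q,\qquad\|T_k\|_2\lesssim2^{-k}u_k .$$

With $q=p$ we get $\|T_f\|_p^p\lesssim\sum4^{k(1-p)}u_k^p$, which is the upper bound for $K_p$. Suppose now that $u_k\le a4^{-k/r}$ for all $k$. With $q=p/2$ we get $\|T_f-T_k\|_q^q\lesssim2^ka^q$. Thus $s_{4^k}(T_f-T_k)$ and $s_{4^k}(T_k)$ are both at most $Ca4^{-k/p}$, and $\|T_f\|_{p,\infty}\lesssim a$.
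\end{proof}

\section{Operator Lipschitz functions with respect to $\|\cdot\|_p$}

We now pass from integral operators to functions of operators. Let $A,B\in S(\cM,\tau)_h$. Left multiplication by $E^A$ and right multiplication by $E^B$ generate a spectral measure on $\bR^2$, acting on $L_2(\cM,\tau)$. The integral of a function $a$ against it is the double operator integral $T_a^{A,B}$. We use two known results.
\begin{enumerate}[{\rm (a)}]
\item If $f$ is Lipschitz and $A-B\in L_2(\cM,\tau)$, then $f(A)-f(B)=T_{\fD f}^{A,B}(A-B)$ \cite[Theorem 7.4]{dWS}.
\item If $f$ is continuous, then $X\mapsto f(X)$ is continuous on $S(\cM,\tau)_h$ for the measure topology \cite{Tikhonov}.
\end{enumerate}

Let $\|\cdot\|_*$ be $\|\cdot\|_p$ or $\|\cdot\|_{p,\infty}$, and let $K_*$ be $K_p$ or $K_{p,\infty}$ accordingly. Suppose that $K_*<\infty$. By Theorem \ref{unif} and Lemma \ref{local}, every point has neighbourhoods with arbitrarily small $\omega_d$. So $\fD f$ extends to a bounded continuous function on $\bR^2$. By continuity,
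\begin{equation}\label{matrix}
\big\|\big(\sqrt{\mu_j}\,\fD f(x_j,y_k)\sqrt{\nu_k}\big)_{j,k}\big\|_*\le K_*\Big(\sum\mu_j\sum\nu_k\Big)^{1/2}
\end{equation}
for all finite systems of points $x_j,y_k$ and weights $\mu_j,\nu_k\ge0$.

\begin{proposition}\label{transfer}
The best constant in $\|f(A)-f(B)\|_*\le C\|A-B\|_p$ is equivalent to $K_*$. This is true both for the class of all $A,B\in S(\cM,\tau)_h$ in all semifinite algebras and for the class of Hermitian matrices with $\rank(A-B)=1$.
\end{proposition}
\begin{proof}
Suppose that the inequality holds for such matrices with constant $C_0$. Then $f$ is Lipschitz. Take a discrete pair $\sum\mu_j\delta_{x_j}$, $\sum\nu_k\delta_{y_k}$, and put
$$H=\operatorname{diag}(x_j)\oplus\operatorname{diag}(y_k),\qquad
S=\begin{pmatrix}0&X\\-X^*&0\end{pmatrix},\qquad X_{jk}=\frac{\sqrt{\mu_j\nu_k}}{x_j-y_k}.$$
Then $V=[H,S]$ is a difference of two rank one projections, and $H+tV=e^{-tS}He^{tS}+O(t^2)$. By (a), $(f(H+tV)-f(H))/t$ tends to $[f(H),S]$, whose upper right block is the matrix of $T_f$. Passing from $H$ to $H+tV$ in two rank one steps, we get $K_*\lesssim C_0$.

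Conversely, let $K_*<\infty$ and let $e$ be a projection of finite trace. We claim that
\begin{equation}\label{proj}
\|T_{\fD f}^{A,B}(e)\|_*\lesssim K_*\tau(e)^{1/p}.
\end{equation}
First let $A=\sum x_jp_j$ and $B=\sum y_kq_k$ have finite spectra. Split $e$ into the spectral projections of $ep_1e$ in $e\cM e$ corresponding to short intervals. Split each part in the same way using $p_2$, and continue through all the $p_j$ and $q_k$. This writes $e$ as a finite sum of projections $e'$. For each $e'$ there are positive numbers $\mu_j,\nu_k$ with
$$e'p_je'\le\mu_je',\qquad e'q_ke'\le\nu_ke',\qquad\sum\mu_j\le2,\qquad\sum\nu_k\le2.$$
The rows $U=(\mu_j^{-1/2}p_je')_j$ and $W=(\nu_k^{-1/2}q_ke')_k$ are contractions, since $U^*U$ and $W^*W$ are diagonal with entries at most $e'$. If $G$ is the matrix in \eqref{matrix}, then $T_{\fD f}^{A,B}(e')=U(G\otimes e')W^*$. Its quasi-norm is at most $2K_*\tau(e')^{1/p}$, and \eqref{ptri} gives \eqref{proj}.

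For general $A$ and $B$, take real simple functions $\varphi_n(x)\to x$. By dominated convergence, $T_{\fD f}^{\varphi_n(A),\varphi_n(B)}(e)\to T_{\fD f}^{A,B}(e)$ in $L_2(\cM,\tau)$. Lower semicontinuity gives \eqref{proj}.

Now let $A-B=\sum_{i\le n}t_ie_i$, where the $e_i$ are orthogonal projections of finite trace. Add the terms to $B$ one at a time. By (a), \eqref{proj} and \eqref{ptri},
$$\|f(A)-f(B)\|_*^p\lesssim K_*^p\sum|t_i|^p\tau(e_i)=K_*^p\|A-B\|_p^p .$$
A general $A-B\in L_p(\cM,\tau)$ is a limit in measure of such sums $V_n$, with $\|V_n\|_p\le\|A-B\|_p$. Apply the last estimate to $B+V_n$ and $B$, and use (b) and lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The first assertion is Proposition \ref{upper} together with Theorem \ref{lower}. For the second, put $V=A-B$ and $X=f(A)-f(B)$. Since $E^A(\{t\})VE^B(\{t\})=0$ for all $t$, the pair $(\mu,\nu)$ is admissible. The operator $X$ is compact, by polynomial approximation, and
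\begin{equation}\label{sylv}
AX-XB=f(A)V-Vf(B),\qquad E^A(\{t\})XE^B(\{t\})=0\quad(t\in\bR).
\end{equation}
These properties determine $X$. Indeed, let $Y$ be compact with $AY=YB$. Then $Y^*Y$ commutes with $B$, so $(\ker Y)^\perp$ is spanned by eigenvectors of $B$. Hence $Y=\sum_tE^A(\{t\})YE^B(\{t\})$.

Identify the cyclic subspaces of $\xi$ for $A$ and $B$ with $L_2(\mu)$ and $L_2(\nu)$. If $\fD f\in L_2(\mu\times\nu)$, then $T_f$, extended by zero, satisfies \eqref{sylv} and so equals $X$. Conversely, let $X$ be Hilbert--Schmidt. By \eqref{sylv}, the kernel $k$ of its compression to these subspaces satisfies $(x-y)k(x,y)=f(x)-f(y)$, so $\fD f\in L_2(\mu\times\nu)$. In all cases $\|X\|_p=\|T_f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:B} and \ref{th:C}]
Suppose that $K_p<\infty$. Approximating the continuous kernel $\fD f$ by step functions and using \eqref{matrix}, we get $\|T_f\|_p\le K_p$ for every admissible pair of probability measures. By Theorem \ref{th:A}, the supremum in Theorem \ref{th:B}(iii) is therefore always equivalent to $K_p$. Proposition \ref{transfer} now gives Theorem \ref{th:B}. Combined with Theorem \ref{unif}, it gives Theorem \ref{th:C}.
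\end{proof}

\section{Applications}\label{s:app}

\subsection{Besov spaces}
We keep the notation of Section \ref{s:unif}. Let $\psi$ be a compactly supported Daubechies wavelet of class $C^{D+1}$. It is orthogonal to the polynomials of degree at most $D$ \cite{Meyer}. A Lipschitz function belongs to $\dot B^{1/p}_{r,q}$ exactly when $\sum_j(\sum_k|a_{j,k}|^r)^{q/r}<\infty$; see \cite[Section 4]{MS}.

\begin{proof}[Proof of Corollary \ref{cor:D}]
By \eqref{S0}, both necessity statements follow from the bound
\begin{equation}\label{wav}
\#\{(j,k):|a_{j,k}|>Ct\}\le CS_0(t).
\end{equation}
Index the coefficients by the intervals $I=\conv\operatorname{supp}\psi(2^j\cdot-k)$. Consider those inside a large interval $\Delta$, and use the partitions \eqref{Jk} with $k_0=0$. For a level $l$, let $E_l(I)$ be the part of $I$ covered by members of $\cJ_l$ of length at least $|I|$. These sets increase with $l$, and $E_l(I)$ is subordinate to $\cJ_l$. With $s=\min\{1,\theta/2\}$,
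$$\sum_I\Big(\frac{|I\setminus E_l(I)|}{|I|}\Big)^s\le\sum_{J\in\cJ_l}\ \sum_{|I|>|J|,\ I\cap J\ne\emptyset}\Big(\frac{|J|}{|I|}\Big)^s\lesssim\#\cJ_l .$$
So, apart from at most $CS_0(t)$ intervals $I$, we have $|I\setminus E_l(I)|\le4^{-l-1}|I|$ at all levels.

Fix such an $I$. Take polynomials $P_l$ of degree at most $D$ with $|f'-P_l'|\le2^lt$ a.e.\ on $E_l(I)$. When $2^lt\ge\ell$, put $E_l(I)=I$ and $P_l=0$. The set $E_0(I)$ is a union of at most two intervals, so it contains an interval of length $|I|/4$. Hence $|P_l'-P_0'|\lesssim2^lt$ on $I$, and
$$|a_I|\lesssim\frac1{|I|}\int_I|f'-P_0'|\lesssim\sum_l2^lt\,4^{-l}\lesssim t .$$
This proves \eqref{wav}.

Conversely, let $r<1$, and let $f$ be Lipschitz with $(a_{j,k})\in\ell_{r,\infty}\subset\ell_1$. Put $\psi_{j,k}(x)=2^{-j}(\psi(2^jx-k)-\psi(-k))$. The series $\sum a_{j,k}\psi_{j,k}$ converges in the Lipschitz seminorm, and its difference $g$ from $f$ has no non-zero wavelet coefficient. So $g$ coincides with each of its multiresolution projections. This gives $\|g''\|_\infty\lesssim2^j\|g\|_{\Lip}$ for all $j\in\mathbb Z$, and $g$ is affine.

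A ring with $\omega_d(\psi;Q)>t$ meets the support of $\psi$ and has diameter at least $ct^{1/d}$. By Lemma \ref{count} and rescaling, $\sum_i\omega_d(\psi_{j,k};Q_i)^s\le C$ for disjoint rings $Q_i$ and $s\in\{\theta,1\}$. Let $f_1$ be the sum of the $n$ terms of the series with the largest coefficients, and put $f_2=f-f_1$. With constants depending on $f$,
$$\sum_i\omega_d(f_1;Q_i)^\theta\lesssim n^{1-\theta/r},\qquad\sum_i\omega_d(f_2;Q_i)\lesssim n^{1-1/r}.$$
Hence $v_{2n}(f)\le v_n(f_1)+v_n(f_2)\lesssim n^{-1/r}$, and Theorem \ref{th:C} applies.
\end{proof}

\subsection{Logarithmic perturbations of the absolute value}

\begin{corollary}
Let $a>0$. Let $f$ be compactly supported, smooth away from $0$, and equal to $|x|(\log\frac1{|x|})^{-a}$ near $0$. Then $f$ satisfies \eqref{strong} if and only if $a>\frac1p-1$, and it satisfies \eqref{weak} if and only if $a\ge\frac1p-1$.
\end{corollary}
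\begin{proof}
Take $d>\max\{a,1/r\}$. By Theorem \ref{th:C}, it suffices to show that $v_n(f)\asymp n^{-a}$, with constants depending on $f$.

The functions $j^a4^jf(4^{-j}x)$ converge uniformly on $\{1\le|x|\le3\}$ to a non-zero multiple of $|x|$, which is not a polynomial there. So for large $j$ the disjoint rings $\{4^{-j}\le|x|\le3\cdot4^{-j}\}$ have $\omega_d\gtrsim j^{-a}$. Thus $v_n\gtrsim n^{-a}$.

Near $0$ we have $|f'(x)|+|x|^d|f^{(d+1)}(x)|\lesssim(\log\frac1{|x|})^{-a}$. Let $t<1$, and let $Q$ be a ring in a small fixed neighbourhood of $0$, with $\omega_d(f;Q)>t$ and $2^{-j-1}<\max_Q|x|\le2^{-j}$. The bound on $f'$ gives $j\le Ct^{-1/a}$, and Taylor's formula gives $\delta(Q)\gtrsim2^{-j}(tj^a)^{1/d}$. By Lemma \ref{count}, the number of disjoint such rings is at most
$$C\sum_{1\le j\le Ct^{-1/a}}(tj^a)^{-1/d}\lesssim t^{-1/a}.$$
Every other ring with $\omega_d>t$ meets the support of $f$ and has $\delta(Q)\gtrsim t^{1/d}$. At most $Ct^{-1/d}$ of these can be disjoint. Thus $N_d(t)\lesssim t^{-1/a}$.
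\end{proof}

In this example $f'$ has bounded variation, so $\sum\omega_d(f;I_i)$ is bounded over all disjoint families of intervals. Taking $a<1$, we see that rings cannot be replaced by intervals in Theorem \ref{th:C}.

\end{document}
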